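\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Connected hypergraphs can be Ramsey equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $k$-uniform hypergraphs are Ramsey equivalent if exactly the same hypergraphs are Ramsey for them. Fox, Grinshpun, Liebenau, Person, and Szab\'o asked whether two non-isomorphic connected graphs can be Ramsey equivalent. We show that in every uniformity $k\geq 3$ the answer is yes, and that this is typical. Every large clique, and almost every $k$-uniform hypergraph, is Ramsey equivalent to exponentially many connected hypergraphs, for all numbers of colours at once. For these hypergraphs, adding one edge preserves equivalence if and only if the edge has at most $k-2$ old vertices, and no other tightly connected hypergraph is equivalent to them. We also find equivalent pairs which are $(k-1)$-connected, and we show that equivalence of connected hypergraphs depends on the number of colours.
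\end{abstract}

\section{Introduction}\label{intro}

A $k$-uniform hypergraph, or $k$-graph, $F$ is \emph{$q$-Ramsey} for a $k$-graph $G$, written $F\to(G)_q$, if a monochromatic copy of $G$ appears however the edges of $F$ are coloured with $q$ colours. Two $k$-graphs are \emph{$q$-equivalent} if the same $k$-graphs are $q$-Ramsey for them, and \emph{Ramsey equivalent} if they are $2$-equivalent. Szab\'o, Zumstein, and Z\"urcher \cite{szabo} began the study of this relation for graphs, and discovered that a clique can be equivalent to its disjoint union with smaller cliques. Further results of this kind are in \cite{bloom,fox}.

In each of these examples one of the two graphs is disconnected. This led Fox, Grinshpun, Liebenau, Person, and Szab\'o \cite{fox} to ask what has become the central question of the subject: can two non-isomorphic \emph{connected} graphs be Ramsey equivalent?

The evidence for graphs is all on one side. No other connected graph is equivalent to a clique \cite{fox}, the key case being a clique with a pendant edge. Axenovich, Rollin, and Ueckerdt \cite{axenovich} proved the same for paths, stars, and connected graphs with at most five vertices. Savery \cite{savery} showed that equivalent graphs have equal chromatic numbers. Equivalence implies isomorphism among $3$-connected graphs, by a theorem of Clemens, Liebenau, and Reding \cite{clemens}, and among trees, by a recent theorem of Attwa \cite{attwa}. For vertex colourings it does so among all graphs \cite{vertex}. Connected examples have been found only for the asymmetric problem, in which different colours have different target graphs \cite{asymmetric}.

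The study of minimal Ramsey hypergraphs was taken up by Clemens and Person \cite{person}. The result closest to ours is due to Liu \cite{liu}, who proved that equivalence implies isomorphism within a large class of highly connected $k$-graphs. His class includes all \emph{covering} $k$-graphs, meaning those in which every two vertices lie in a common edge.

In this paper we show that the question of Fox et al.\ has a positive answer in every uniformity $k\geq3$. For instance, the complete $3$-graph on seven vertices is Ramsey equivalent to the $3$-graph obtained by hanging one more edge from one of its vertices. Our main result says that almost every $k$-graph behaves like this, and determines how large the overlap with the new edges may be.

An \emph{$(h,M)$-extension} of a $k$-graph $G$ is a $k$-graph $G\cup X_1\cup\dots\cup X_s$ with $s\leq M$, where each $X_j$ has at most $k-2$ vertices in $V(G)$ and at most $h$ other vertices, and the sets $V(X_j)\setminus V(G)$ are pairwise disjoint. Let $G^{(k)}(n,p)$ be the random $k$-graph on $n$ vertices in which each $k$-set is an edge independently with probability $p$.

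\begin{theorem}\label{main}
Let $k\geq3$, $h\geq2$, and $0<p\leq1$. There is $c>0$ such that, with probability tending to $1$ as $n\to\infty$, the $k$-graph $G=G^{(k)}(n,p)$ has the following properties for every $q\geq2$.
\begin{enumerate}[label=(\roman*)]
\item $G$ is $q$-equivalent to each of its $(h,q^{cn})$-extensions.
\item If $H$ is $q$-equivalent to $G$, then $H$ contains a copy of $G$ which shares at most $k-2$ vertices with every other edge of $H$.
\end{enumerate}
\end{theorem}

The case $p=1$ covers all large cliques, and the case $p=1/2$ covers almost all $k$-graphs. By adding different numbers of pendant edges, we obtain exponentially many pairwise non-isomorphic connected $k$-graphs which are $q$-equivalent to $G$ for all $q\geq2$. Thus equivalent connected $k$-graphs can differ in order, size, minimum degree, and maximum degree.

Taking $h=k$, the two parts together show that the $k$-graph formed by adding one new edge $e$ to $G$ is $q$-equivalent to $G$ if and only if $|e\cap V(G)|\leq k-2$. Call a $k$-graph without isolated vertices \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive members share $k-1$ vertices. By (ii), no tightly connected $k$-graph other than $G$ is $q$-equivalent to $G$. So the theorem of \cite{fox} on cliques extends to tight connectivity, although it fails for ordinary connectivity.

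Section~\ref{proof} proves both parts of Theorem~\ref{main} under deterministic hypotheses on $G$. In Section~\ref{ext} we construct $(k-1)$-connected equivalent pairs, verify the seven-vertex example, discuss the number of colours, and pose some questions.

We write $K_n^{(k)}$ for the complete $k$-graph on $n$ vertices and $e(G)$ for the number of edges of $G$. A \emph{clique} is a vertex set all of whose $k$-subsets are edges. Copies of $k$-graphs need not be induced. We abbreviate $S\cup\{v\}$ to $S+v$. A $k$-graph is connected, or $\ell$-connected, if this is true of the graph in which two vertices are adjacent whenever they lie in a common edge.

\section{Preliminary lemmas and proof of Theorem~\ref{main}}\label{proof}

Part (i) starts from the recolouring idea of Szab\'o, Zumstein, and Z\"urcher \cite{szabo}. If a small set $C$ meets all the red edges of a graph, then one can make every edge leaving $C$ red and recolour the edges inside $C$ so as to avoid large monochromatic cliques. In a $k$-graph, the edges containing a $(k-2)$-set $Z$ form a graph, the \emph{link} of $Z$, and we would like to apply this idea in links.

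The difficulty is that an unbounded number of links need repair, and each edge belongs to $\binom k2$ of them. Repairing one link therefore destroys the small covers of others. We will repair all the links simultaneously, and use an averaging argument to show that in any monochromatic copy of $G$ one of the covers would have largely survived. This requires the following density conditions.

\begin{definition}\label{rich}
Let $k,h\geq2$ and $\delta,\epsilon\in(0,1)$. A $k$-graph $G$ on $n$ vertices is \emph{$(\delta,\epsilon,h)$-rich} if
\begin{enumerate}[label=(R\arabic*)]
\item every set of $k-1$ vertices lies in at least $\delta n$ edges, and
\item for all disjoint $Z,W\subseteq V(G)$ with $|Z|=k-2$ and $|W|\geq\epsilon n$, at least $\delta|W|^h$ ordered $h$-tuples of distinct vertices of $W$ form a clique together with $Z$.
\end{enumerate}
\end{definition}

Considering the first two entries of the tuples in (R2), we see that at least $\delta|W|^2/2$ edges of $G$ have the form $Z+u+v$ with $u,v\in W$.

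\begin{lemma}\label{random}
Fix $k,h\geq2$ and $0<p\leq1$, and let $\delta=\frac12p^{\binom{k-2+h}{k}}$. For every fixed $\epsilon\in(0,1)$, the $k$-graph $G^{(k)}(n,p)$ is $(\delta,\epsilon,h)$-rich with probability tending to $1$.
\end{lemma}

\begin{proof}
As $\delta\leq p/2$, condition (R1) follows from Chernoff's inequality and a union bound. For (R2), fix $Z$ and $W$. The expected number of suitable tuples is $(2\delta-o(1))|W|^h$. A $k$-subset of $Z\cup W$ has some number $j\geq2$ of vertices in $W$. There are $O(n^j)$ such subsets, and changing the status of one changes the number of tuples by $O(n^{h-j})$. The squares of these bounds sum to $O(n^{2h-2})$. By the bounded differences inequality, (R2) fails for $Z$ and $W$ with probability $\exp(-\Omega(n^2))$. There are at most $n^{k-2}2^n$ choices of $Z$ and $W$.
\end{proof}

The next lemma provides the new colours inside the covers.

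\begin{lemma}\label{local}
Let $c=\delta\epsilon/32$, let $n$ be sufficiently large in terms of $k,\delta,\epsilon$, and let $G$ be a $(\delta,\epsilon,h)$-rich $k$-graph on $n$ vertices. Let $q\geq2$ and let $\mathcal P$ be a family of $(k-2)$-subsets of a finite set $V$. For each $Z\in\mathcal P$ let $C_Z\subseteq V\setminus Z$ satisfy $|Z\cup C_Z|\leq q^{2cn}$. Call a $k$-set $e$ \emph{inner} if $Z\subseteq e\subseteq Z\cup C_Z$ for some $Z\in\mathcal P$.

Then the inner sets have a $q$-colouring with the following property. If a copy of $G$ on a set $U\subseteq V$ has all its inner edges in one colour, then $|C_Z\cap U|<\epsilon n$ for every $Z\in\mathcal P$ contained in $U$.
\end{lemma}

\begin{proof}
Put $t=\lceil\epsilon n\rceil$ and $N=q^{2cn}$. We may assume that $t\geq k$ and $N\geq n$. Colour the inner sets independently and uniformly at random. For $Z\in\mathcal P$, let $B_Z$ be the event that there are disjoint $Z',W\subseteq V(G)$ of sizes $k-2$ and $t$, and an injection $\theta\colon W\to C_Z$, for which the sets
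\[
Z+\theta(u)+\theta(v)\qquad\text{with }u,v\in W\text{ and }Z'+u+v\in E(G)
\]
all have the same colour. There are always at least $\delta t^2/2$ such sets, so
\[
\mathbb P(B_Z)\leq n^{k-2+t}N^tq^{1-\delta t^2/2}.
\]

The event $B_Z$ depends only on the $k$-sets $e$ with $Z\subseteq e\subseteq Z\cup C_Z$. If $B_Y$ depends on one of these too, then $Y\subseteq Z\cup C_Z$. This leaves at most $N^{k-2}$ possibilities for $Y$, including $Z$ itself. Since $8cn\leq\delta t/4$, for large $n$ we have
\[
4N^{k-2}\,\mathbb P(B_Z)\leq N^{4t}q^{3-\delta t^2/2}\leq q^{3-\delta t^2/4}\leq1.
\]
By the Lov\'asz local lemma \cite{lovasz}, some colouring avoids every $B_Z$. This colouring is as required, because $t$ vertices of $C_Z\cap U$ would witness $B_Z$.
\end{proof}

\begin{proposition}\label{equivalence}
For all $k,h\geq2$ and $\delta\in(0,1)$ there are $\epsilon,c>0$ and $n_0$ such that the following holds for every $q\geq2$. Each $(\delta,\epsilon,h)$-rich $k$-graph $G$ on $n\geq n_0$ vertices is $q$-equivalent to all its $(h,q^{cn})$-extensions.
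\end{proposition}

\begin{proof}
Set
\[
\epsilon=\frac{\delta}{4(2k+2h)^h}\qquad\text{and}\qquad c=\frac{\delta\epsilon}{32}.
\]
Let $H$ be an $(h,q^{cn})$-extension of $G$ and let $m=|V(H)|$. As $G\subseteq H$, every $k$-graph which is $q$-Ramsey for $H$ is $q$-Ramsey for $G$. For the converse, let $\phi$ be a $q$-colouring of the edges of a $k$-graph $F$ with no monochromatic $H$. We will find a $q$-colouring $\psi$ with no monochromatic $G$.

Call a $(k-2)$-set $Z\subseteq V(F)$ \emph{$i$-poor} if some set of at most $m$ vertices outside $Z$ meets every clique of order $k-2+h$ which contains $Z$ and has colour $i$ under $\phi$. Then
\begin{equation}\label{poor}
\text{every copy of $G$ which has colour $i$ under $\phi$ contains an $i$-poor set.}
\end{equation}
Indeed, otherwise we could extend the copy to a copy of $H$ in colour $i$ by adding the pieces $X_j$ one at a time. To add $X_j$, choose a $(k-2)$-set $Z$ in the copy of $G$ containing the vertices at which $X_j$ is to be attached. At most $m$ vertices have been used and $Z$ is not $i$-poor, so $Z$ forms a clique of colour $i$ with $h$ unused vertices. This clique accommodates $X_j$.

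Let $\mathcal P$ consist of the sets which are $i$-poor for at least one $i$. For each $Z\in\mathcal P$, choose a witnessing set for every such $i$ and let $C_Z$ be their union. Also fix one colour $\gamma(Z)$ such that $Z$ is $\gamma(Z)$-poor. If $n_0$ is large enough, independently of $q$, then
\[
|Z\cup C_Z|\leq k+q(n+hq^{cn})\leq q^{2cn},
\]
so Lemma~\ref{local} applies. Say that $Z\in\mathcal P$ \emph{controls} an edge $e$ if $Z\subseteq e$ and $e\cap C_Z\neq\emptyset$. Define $\psi$ on $E(F)$ as follows.
\begin{itemize}
\item An inner edge receives its colour from Lemma~\ref{local}.
\item A controlled edge which is not inner receives the colour $\gamma(Z)$, where $Z$ is any one of the sets controlling it.
\item Every other edge keeps its colour under $\phi$.
\end{itemize}

Suppose that some copy $G'$ of $G$, with vertex set $U$, has colour $i$ under $\psi$. By Lemma~\ref{local},
\begin{equation}\label{small}
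|C_Z\cap U|<\epsilon n\qquad\text{for all $Z\in\mathcal P$ with $Z\subseteq U$.}
\end{equation}
Let $\mathcal Z$ be the family of $i$-poor subsets of $U$, and let $r=|\mathcal Z|$. Let $E_1$ be the set of edges of $G'$ controlled by a member of $\mathcal Z$, and let $E_2$ be the set of inner edges of $G'$. Since $G'$ has colour $i$, the definition of $\psi$ shows that every controlled edge of $G'$ lies in $E_1\cup E_2$. The remaining edges of $G'$ therefore have colour $i$ under $\phi$ as well.

We claim that
\begin{equation}\label{few}
|E_1\cup E_2|\leq2\epsilon rn^2.
\end{equation}
By \eqref{small} we have $|E_1|\leq\epsilon rn^2$. To bound $|E_2|$, let $b$ be the number of pairs $(Z,u)$ with $Z\in\mathcal P$, $Z\subseteq U$, and $u\in C_Z\cap U$. Then \eqref{small} gives $|E_2|\leq\epsilon nb$. For each such pair, (R1) gives at least $\delta n$ edges of $G'$ containing $Z+u$. These edges are controlled, so they lie in $E_1\cup E_2$. An edge arises from at most $k^2$ pairs, and hence $\delta nb\leq k^2(|E_1|+|E_2|)$. It follows that
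\[
|E_2|\leq\frac{\epsilon k^2}{\delta}\big(|E_1|+|E_2|\big)\leq\frac12\big(|E_1|+|E_2|\big).
\]
Thus $|E_2|\leq|E_1|$, which proves \eqref{few}.

If $r=0$, then \eqref{few} shows that $G'$ has colour $i$ under $\phi$, contrary to \eqref{poor}. So $r>0$. Count the pairs $(Z,\mathbf x)$ where $Z\in\mathcal Z$ and $\mathbf x$ is an $h$-tuple of distinct vertices of $U\setminus(Z\cup C_Z)$ forming a clique of $G'$ with $Z$. By \eqref{small} the set $U\setminus(Z\cup C_Z)$ has at least $n/2$ elements, so (R2) gives at least $r\delta(n/2)^h$ pairs.

Each of these cliques contains an $i$-poor set $Z$ and avoids $C_Z$. It therefore does not have colour $i$ under $\phi$, and so it contains an edge of $E_1\cup E_2$. A given edge lies in at most $n^{h-2}$ subsets of $U$ of size $k-2+h$, and each such subset comes from at most $(k+h)^h$ pairs. Hence
\[
r\delta(n/2)^h\leq2\epsilon rn^2\cdot(k+h)^hn^{h-2}=\tfrac12\,r\delta(n/2)^h,
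\]
a contradiction.
\end{proof}

For part (ii) we follow the strategy of Fox et al.\ \cite{fox}, and build a Ramsey hypergraph with a colouring in which every monochromatic copy of $G$ is cut off from the rest of its colour class. Our construction uses the extension by Evans, Hubi\v cka, and Ne\v set\v ril of the Ne\v set\v ril--R\"odl theorem \cite{nesetril}.

Their theorem concerns finite structures with relations and with functions sending tuples of vertices to sets of vertices. A \emph{substructure} is the structure induced on a vertex set closed under the functions. If $B_1$ and $B_2$ intersect in a common, possibly empty, substructure, then their \emph{free amalgam} is their union. Here a tuple contained in neither $B_1$ nor $B_2$ lies in no relation and is sent to $\emptyset$ by every function. A \emph{copy} of a linearly ordered structure is a substructure isomorphic to it by an order-preserving map.

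\begin{theorem}[{\cite[Theorem 1.3]{evans}}]\label{ehn}
Let $\mathcal K$ be a class of finite structures closed under isomorphism, substructures, and free amalgams. For all linearly ordered $A,B\in\mathcal K$ and every $r\in\mathbb N$, there is a linearly ordered $C\in\mathcal K$ with the following property. Whenever the copies of $A$ in $C$ are coloured with $r$ colours, some copy of $B$ has all its copies of $A$ in one colour.
\end{theorem}

The use of such a theorem to recover a prescribed edge colouring, up to a permutation of the colours, is in the spirit of \cite{graham,liu}.

\begin{proposition}\label{isolated}
Let $k,q\geq2$ and let $G$ be a covering $k$-graph with at least two edges. There is a $k$-graph $F$ with $F\to(G)_q$ which has a $q$-colouring such that every monochromatic copy of $G$ shares at most $k-2$ vertices with every other edge of its colour.
\end{proposition}

\begin{proof}
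Let $n=|V(G)|$. Let $\mathcal K$ be the class of $k$-graphs equipped with a $q$-colouring $\phi$ of their edges and a family of $n$-sets, called \emph{blocks}, such that
\begin{enumerate}[label=(K\arabic*)]
\item distinct blocks share at most $k-2$ vertices;
\item the edges of colour $1$ having at least $k-1$ vertices in a block $S$ are exactly the edges of a copy of $G$ on $S$;
\item every monochromatic copy of $G$ has colour $1$, and its vertex set is a block.
\end{enumerate}
It suffices to find a member of $\mathcal K$ whose underlying $k$-graph is $q$-Ramsey for $G$.

Regard the colour classes as relations. Encode the blocks by a $(k-1)$-ary function which sends $k-1$ distinct vertices of a block to that block, and all other tuples to $\emptyset$. A vertex set is then closed precisely when it contains every block that it meets in at least $k-1$ vertices. Conditions (K1)--(K3) pass to substructures.

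Consider the free amalgam of $B_1,B_2\in\mathcal K$. A block of $B_1$ with at least $k-1$ vertices in $B_2$ lies in the common substructure, so it is also a block of $B_2$, and vice versa. This gives (K1) and (K2). Since $G$ is covering, every copy of $G$ lies in $B_1$ or in $B_2$, which gives (K3). So Theorem~\ref{ehn} applies to $\mathcal K$.

We now define a structure $P$ with a single block $S$, which carries a copy of $G$ in colour $1$. Add the following gadgets, using disjoint sets of new vertices.
\begin{enumerate}[label=(\alph*)]
\item For every two colours $i\neq j$, add a copy of $G$ disjoint from $S$ in which exactly the colours $i$ and $j$ appear.
\item For every edge $e\subseteq S$ and colour $j\neq1$, add a copy of $G$ which has $e$ as an edge and has no other vertices in $S$. Give its other edges colour $j$.
\item Consider a gadget from (b), belonging to $e$ and $j$. For each of its edges of the form $f+w$ with $f\subseteq e$ and $w\notin S$, and each colour $i\neq j$, add a set $W$ of $n-k+1$ new vertices. Join each $w'\in W$ to $S$ just as $w$ is joined: whenever $g\subseteq S$ and $g+w$ is an edge, add $g+w'$ in colour $j$. Then choose a copy of $G$ on $f\cup W$ in which some edge contains $f$, and add in colour $i$ those of its edges which do not contain $f$.
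\end{enumerate}

We check that $P\in\mathcal K$. Condition (K1) is trivial, and (K2) holds because no edge with exactly $k-1$ vertices in $S$ has colour $1$. For (K3), suppose that a monochromatic copy of $G$ contains a vertex $v\notin S$. Every other vertex of the copy shares an edge of that colour with $v$. If $v$ is a new vertex of a gadget from (a) or (b), then the copy lies on the $n$ vertices of that gadget, which span fewer than $e(G)$ edges of each colour.

If instead $v\in W$ in a gadget from (c), then the colour is $i$ or $j$. In the first case the copy lies in $f\cup W$, which spans fewer than $e(G)$ edges of colour $i$. In the second it lies in $e+v$. This set spans as many edges of colour $j$ as $e+w$ does, and so again fewer than $e(G)$. Thus (K3) holds.

Order $P$ so that $S$ comes first. An edge colouring $\psi$ colours each copy of an ordered structure $A$ by the pattern which $\psi$ induces on it. Applying Theorem~\ref{ehn} once for each substructure of $P$, we obtain an ordered $F\in\mathcal K$ with the following property. For every $q$-colouring $\psi$ of the edges of $F$, there is a copy of $P$ in which every order-preserving isomorphism between substructures preserves $\psi$.

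Suppose that $\psi$ has no monochromatic $G$, and work in such a copy of $P$. Call an edge \emph{plain} if it has at most $k-2$ vertices in $S$. Plain edges are closed sets, and two with the same colour under $\phi$ are isomorphic as ordered structures. So $\psi=\sigma\circ\phi$ on plain edges, for some map $\sigma$ from the set of colours to itself. The gadgets from (a) show that $\sigma$ is injective. After renaming the colours of $\psi$, we may assume that $\psi=\phi$ on plain edges.

Next consider an edge $f+w$ as in (c), and suppose that $\psi(f+w)=i\neq j$. Let $W$ be the set added for this edge and the colour $i$. For each $w'\in W$, the map fixing $S$ and sending $w$ to $w'$ is an order-preserving isomorphism from $S+w$ to $S+w'$. Hence $\psi(f+w')=i$ for all $w'\in W$. Together with the plain edges of colour $i$ in $f\cup W$, these edges contain a monochromatic copy of $G$, which is impossible.

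So in the gadget from (b) belonging to $e$ and $j$, every edge other than $e$ has colour $j$ under $\psi$. Therefore $\psi(e)\neq j$. This holds for every edge $e\subseteq S$ and every $j\neq1$, so the copy of $G$ on $S$ has colour $1$ under $\psi$. This contradiction shows that $F\to(G)_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\delta$ from Lemma~\ref{random}, and then $\epsilon$ and $c$ from Proposition~\ref{equivalence}. With probability tending to $1$, the $k$-graph $G$ is $(\delta,\epsilon,h)$-rich, and in that case Proposition~\ref{equivalence} gives (i).

Since $k\geq3$, condition (R1) implies that $G$ is covering. Let $H$ be $q$-equivalent to $G$. The $k$-graphs with no copy of $G$ are closed under substructures and free amalgams. If $H$ were one of them, then Theorem~\ref{ehn}, with $A$ a single edge, would give a $k$-graph which is $q$-Ramsey for $H$ but contains no $G$. So $H$ contains $G$.

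Now take $F$ and its colouring from Proposition~\ref{isolated}. By equivalence $F\to(H)_q$, so this colouring has a monochromatic copy of $H$. Any copy of $G$ inside it is as required in (ii).
\end{proof}

\section{Extensions and open problems}\label{ext}

We first show that the examples can be made more highly connected, then turn to the role of the number of colours, and finish with some questions.

\subsection{Higher connectivity and a small example}\label{sub_conn}

In Theorem~\ref{main}(i), the new vertices can be separated from the rest by deleting $k-2$ vertices. For $k=3$ one might therefore suspect that cut vertices are responsible for the equivalence. They are not.

For $k\geq3$, define $J_n^{(k)}$ as follows. Start from $K_n^{(k)}$, choose a set $f$ of $k-1$ of its vertices, and add a new vertex $y$. For each $(k-1)$-set $g$ with $y\in g\subseteq f+y$, add a new vertex $z_g$ and the edge $g+z_g$. Each new vertex shares edges with $k-1$ earlier vertices, so $J_n^{(k)}$ is $(k-1)$-connected. For $k=3$, we have joined two vertices of the clique by a loose path with two edges.

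\begin{theorem}\label{connectivity}
Each of the following pairs is $q$-equivalent for every $q\geq2$:
\begin{enumerate}[label=(\roman*)]
\item $K_n^{(k)}$ and $J_n^{(k)}$, where $k\geq3$ and $n$ is sufficiently large in terms of $k$;
\item $K_7^{(3)}$ and the $3$-graph obtained from it by adding an edge with exactly one old vertex.
\end{enumerate}
\end{theorem}

In particular, the theorem of \cite{clemens} on $3$-connected graphs has no direct analogue for $k\geq4$.

\begin{proof}
In both parts, write $G$ for the clique, $n$ for its order, and $H\supseteq G$ for the other $k$-graph. It is enough to treat $q=2$ (compare \cite{axenovich,clemens}). Indeed, given a $q$-colouring with no monochromatic $H$, we can apply the case $q=2$ to colours $1$ and $2$, then to colours $2$ and $3$, and so on, since a colour class containing no $G$ contains no $H$.

Let $\phi$ be a red-blue colouring of a $k$-graph $F$ with no monochromatic $H$. For each colour, choose a maximal family of $n$-cliques of that colour which pairwise share at most $k-2$ vertices in case (i), and are pairwise disjoint in case (ii). Call these cliques red and blue \emph{blocks}. A $(k-1)$-set is \emph{red-marked} or \emph{blue-marked} if it lies in a block of that colour, and an edge is \emph{inner} if it lies in a block. A $(k-1)$-set lies in at most one block of each colour, and an inner edge lies in exactly one block.

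In case (i) let $t=\lceil\sqrt n\rceil$, and in case (ii) let $t=4$. Then $K_n^{(k)}$ has a red-blue colouring with no monochromatic clique of order $t$. In case (i) a random colouring works. In case (ii), colour red exactly the translates of $\{0,1,3\}$ and $\{0,2,3\}$ in $\mathbb Z_7$. These form two Fano planes with no common line. A $4$-set contains exactly one line of a Fano plane unless it is the complement of a line, in which case it contains none. So each $4$-set contains one or two red triples.

Define $\psi$ by using this colouring inside every block. Give each other edge which contains a marked set the colour of one of its marks, and leave the remaining edges unchanged. Suppose that $U$ is an $n$-clique which is monochromatic under $\psi$, say red. Then $U$ meets every block in fewer than $t$ vertices. We will use the following consequence of the definition:
\begin{equation}\label{unchanged}
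\begin{gathered}
\text{if an edge in $U$ is not inner and contains no red-marked set,}\\
\text{then it contains no marked set and is red under $\phi$.}
\end{gathered}
\end{equation}

\emph{Case (i).} Every $(k-1)$-subset of $U$ lies in fewer than $2t$ inner edges within $U$, and so lies in some edge within $U$ which is not inner. Suppose that $U$ contains no red-marked set. Then \eqref{unchanged} shows that it contains no marked set, and hence no inner edge. So $U$ is red under $\phi$, contrary to the maximality of the family of red blocks. Thus $U$ contains a red-marked set $f_0$.

Since $t=o(n)$, we can greedily choose a set $Y_0\subseteq U\setminus f_0$, of any size depending only on $k$, such that $f_0\cup Y_0$ contains no inner edge. Repeated use of Ramsey's theorem then gives a set $Y\subseteq Y_0$ of size $2k$ with the following property. For each $A\subseteq f_0$, either all or none of the $(k-1)$-sets $A\cup B$ with $B\subseteq Y$ are red-marked. The first alternative holds for $A=f_0$, so we may choose a minimal $A$ for which it holds. Then a $(k-1)$-subset of $A\cup Y$ is red-marked if and only if it contains $A$.

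Choose a $(k-1)$-set $f$ with $A\subseteq f\subseteq A\cup Y$, and let $S$ be the red block containing it. As $A\cup Y$ contains no inner edge, $S\cap(A\cup Y)=f$. Fix $y\in Y\setminus f$, and let $g$ be a $(k-1)$-set with $y\in g\subseteq f+y$. We claim that $g+z$ is red under $\phi$ for at least $k$ vertices $z\notin S+y$.

If $A\subseteq g$, then $g$ lies in a red block $S'$. This block contains $y$, so it differs from $S$ and has at least $n-k+1$ vertices outside $S+y$. Any of these will do. If $A\not\subseteq g$, then \eqref{unchanged} shows that any $z\in Y\setminus(f+y)$ will do. This proves the claim. There are only $k-1$ sets $g$, so we can choose distinct vertices $z_g$ for them. With $S$ and $y$ these form a copy of $J_n^{(k)}$ which is red under $\phi$, a contradiction.

\emph{Case (ii).} Suppose first that $U$ meets no red block. By maximality $U$ is not red under $\phi$, so by \eqref{unchanged} it contains an inner edge, which lies in a blue block $T$. Two vertices of $U\cap T$ and one of $U\setminus T$ form an edge which is not inner and contains a blue-marked pair but no red-marked pair. This contradicts \eqref{unchanged}.

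So $U$ contains a vertex $s$ of some red block $S$. Let $T$ be the blue block containing $s$, or the empty set if there is none. Since $|U\setminus S|\geq4$ and $|U\cap T|\leq3$, there is a vertex $w\in U\setminus(S\cup T)$. Let $w'$ be any other vertex of $U\setminus S$. The edge $\{s,w,w'\}$ is not inner. It is blue under $\phi$, as otherwise it would form a red $H$ with $S$. By \eqref{unchanged} it contains a red-marked pair, and since the red blocks are disjoint this pair is $\{w,w'\}$. Thus all of $U\setminus S$ lies in the red block containing $w$, although $U$ meets that block in at most three vertices. This is a contradiction.
\end{proof}

\subsection{Dependence on the number of colours}\label{sub_colours}

Clemens, Liebenau, and Reding \cite{clemens} asked whether connected graphs which are $3$-equivalent must be $2$-equivalent. For connected hypergraphs, equivalence in many colours does not imply equivalence in fewer.

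\begin{corollary}\label{colours}
For all $k\geq3$ and $q\geq2$ there are two connected $k$-graphs which are not $q$-equivalent, but are $r$-equivalent for all sufficiently large $r$.
\end{corollary}

\begin{proof}
Let $G=K_n^{(k)}$ be large enough for Theorem~\ref{main} with $h=2$ and $p=1$. Choose $N$ with $K_N^{(k)}\to(G)_q$. Form $H$ by adding $N$ edges to $G$, each consisting of $k-2$ vertices of $G$ and two new vertices. Then $H$ is connected and has more than $N$ vertices, so $K_N^{(k)}$ is not $q$-Ramsey for $H$. On the other hand, $G$ and $H$ are $r$-equivalent whenever $r^{cn}\geq N$.
\end{proof}

\subsection{Related open problems}\label{sub_open}

Our arguments do not decide the original question of \cite{fox} for graphs. When $k=2$, the pieces in an extension are attached along the empty set. Lemma~\ref{random} and Proposition~\ref{equivalence} then say that almost every graph is Ramsey equivalent to its disjoint union with exponentially many graphs of bounded order, while Proposition~\ref{isolated} recovers the theorem of \cite{fox} on cliques.

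Theorem~\ref{main} suggests that tight connectivity is the hypothesis under which a hypergraph might be determined by its Ramsey hypergraphs.

\begin{question}
For $k\geq3$, must two Ramsey equivalent tightly connected $k$-graphs be isomorphic?
\end{question}

The proof of Theorem~\ref{main}(ii) gives a positive answer whenever one of the two is covering and has at least two edges. For vertex connectivity, we do not know whether Theorem~\ref{connectivity}(i) is best possible.

\begin{question}
For $k\geq3$, can two non-isomorphic $k$-connected $k$-graphs be Ramsey equivalent?
\end{question}

Finally, Corollary~\ref{colours} does not identify the number of colours at which equivalence begins.

\begin{question}
Given $k\geq3$ and $q\geq2$, are there two connected $k$-graphs which are $(q+1)$-equivalent but not $q$-equivalent?
\end{question}

\end{document}
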